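\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amsthm}
\newcommand{\helper}{\mathcal{H}}
\newcommand{\verifier}{\mathcal{V}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\emptycut}{\textsc{empty-cut}}
\DeclareMathOperator{\hcost}{hcost}
\DeclareMathOperator{\vcost}{vcost}
\DeclareMathOperator{\TV}{TV}
\newcommand{\para}[1]{\medskip \noindent{\bf #1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Optimal Tradeoffs for Verifying Connectivity in Graph Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the annotation model, a streaming verifier with $v$ bits of memory
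receives $h$ bits of advice from an untrusted helper. For connectivity of
$n$-node graphs, the gap between $hv=\Omega(n)$ and $hv=\tO(n^2)$ is as old as
the model. We close it for dynamic multigraph streams, for all $h\ge n$ and up
to polylogarithmic factors. The answer depends on completeness. If an honest
helper must always succeed, then $hv=\tilde\Theta(n^2)$, and the total cost
$h+v$ cannot go below $\tilde\Omega(n)$. If an honest helper may occasionally
fail, then the optimal tradeoff is $hv^2=\tilde\Theta(n^2)$. In particular,
with near-linear annotation, space about $\sqrt n$ is necessary and
sufficient. The same results hold for bipartiteness. As a by-product,
deterministically \emph{deciding} connectivity of such a stream requires
$\tilde\Omega(n^2)$ bits.
\end{abstract}

\section{Introduction}
A client that uploads a massive graph to a cloud service sees each edge once
and can remember few of them. The \emph{annotation model} \cite{CCMT,CMT} asks
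how such a client, the \emph{verifier}, can check the answers returned by the
service, the \emph{helper}. The helper supplies a proof of length $h$, the
verifier uses memory $v$, and no false proof should be accepted with more than
a small probability. Cormode, Mitzenmacher and Thaler \cite{CMT} showed that
many graph problems can be verified in logarithmic space when the proof is as
long as the stream. They asked how far additional memory can shorten the
proof.

For several problems the answer is now known. Maximum matching, acyclicity
\cite{CGT} and maximum flow \cite{Tra} have protocols with $hv=\tO(n^2)$ for
all $h\ge n$, where $\tO$ hides polylogarithmic factors. These protocols are
optimal for a common reason. The product $hv$ is at least the one-way
communication complexity of the problem, up to a constant \cite{CCMT}, and for
these problems that complexity is $\Omega(n^2)$.

This reasoning fails for the most basic graph problem. Connectivity can be
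decided in $\tO(n)$ space with no helper, even when edges are deleted
\cite{AGM}, so the general bound gives only $hv=\tilde\Omega(n)$. Yet the best
protocol for dense graphs has remained the original one \cite{CCMT}, with
$hv=\tO(n^2)$ and $h\ge n$. With $\tO(n)$ annotation, the required space was
thus known only to lie between a constant and $\tO(n)$. In this paper we
determine the tradeoff for streams of insertions and deletions.

\para{Relationship to Other Work.}
Chakrabarti {\em et al.} \cite{CCGT} verify connectivity of $m$-edge graphs
with $h=\tO(n+m/\sqrt v)$, an improvement when the graph is sparse. They also
introduced helpers that announce a random hash function before the stream,
which we use. Thaler \cite{Tha} proved $(h+n)v=\Omega(n^2)$ when each update
\emph{toggles} an edge, and Ghosh and Shah \cite{GS} proved strong bounds when
multiplicities may be negative and very large. Their reductions cancel edges
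without knowing that those edges are present, which an ordinary dynamic stream
does not allow.

Without a helper, the space needed to \emph{find} a spanning forest is known
at every error probability \cite{NY,CCMW}. Those lower bounds extract edges
from the output, so they do not apply to the decision problem. For simple
graphs that undergo one batch of deletions, Parter and Tzalik \cite{PT} give
deterministic connectivity oracles of subquadratic size and prove a lower
bound of $\tilde\Omega(n^{3/2})$ bits. We credit the sources of individual
techniques where we use them.

\para{Our Contributions.}
We first show that the tradeoff $hv=n^2$ can be beaten
(Section~\ref{sec:upper}). For every $h$ between $n$ and $n^2$, we count
connected components and decide bipartiteness with annotation $\tO(h)$ and
space $\tO(n/\sqrt h)$. This is the square root of the space previously needed
for dense graphs, and is an improvement even for insertion-only streams. It
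also shows that the bound of \cite{Tha} does not carry over to ordinary
deletions. The protocol combines two checks of a cut. One is a fixed system of
linear equations, which the helper proves. The other examines a few secret
blocks of the adjacency matrix. Because multiplicities are nonnegative, a
nonempty cut that satisfies the equations must meet a constant fraction of all
blocks.

We then prove a matching lower bound (Section~\ref{sec:lower}): every protocol
has $hv^2=\tilde\Omega(n^2)$. This holds for all $h$, and even if the helper
is randomized and interleaves its annotation with the stream. It raises the
lower bound on the total cost $h+v$ from about $\sqrt n$ to about $n^{2/3}$.

In our protocol the honest helper fails with small probability, which the
definition in \cite{CMT} forbids. We show that this is unavoidable: if the
honest helper must always succeed, then $hv=\tilde\Omega(n^2)$. Under that
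definition the protocol of \cite{CCMT} is therefore optimal, and the total
cost of connectivity is $\tilde\Theta(n)$. The case of an empty annotation
gives a nearly quadratic lower bound for deterministic algorithms.

Two qualifications apply. The lower bounds use deletions and parallel edges,
in streams whose length is a large polynomial in $n$. The new protocol is
non-uniform: it consults a fixed public table of $O(\log n)$ partitions of the
nodes, which is not charged to its memory.

\section{Model and Definitions}
A \emph{dynamic graph stream} is a sequence of polynomially many insertions
and deletions of edges on the node set $[n]$. Parallel edges are allowed, and
no multiplicity is ever negative; this is the strict turnstile model. Let $A$
be the symmetric matrix of final multiplicities, and let $G$ be the simple
graph of pairs with positive multiplicity. For $C\subseteq[n]$, let
$\delta(C)$ be the set of pairs with exactly one endpoint in $C$. Logarithms
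are to base 2.

The verifier $\verifier$ may be non-uniform and has access to a private random
string. The helper $\helper$ may insert annotation before, during and after
the stream. What it inserts depends only on the stream so far and on its own
coins. The verifier reads the annotated stream once and outputs an answer or
$\perp$.

\begin{definition}
A protocol is \emph{sound} if, for every stream and every annotation,
$\verifier$ outputs a wrong answer with probability at most $1/3$. A sound
protocol is \emph{valid} if some helper makes $\verifier$ output the right
answer with probability $1$ on every stream. It is \emph{two-sided} if some
helper does so with probability at least $2/3$.
\end{definition}

Valid protocols include those of \cite{CMT}, and two-sided protocols are the
online schemes of \cite{CCGT}. We write $\hcost$ for the total length of the
annotation and $\vcost$ for the memory of $\verifier$, and take both to be at
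least $1$. An $(h,v)$ protocol has $\hcost=O(h)$ and $\vcost=O(v)$, in words
of $\Theta(\log n)$ bits. Lower bounds are stated in bits.

\subsection{Empty Cuts}
Both our protocols and our lower bounds go through the following problem.

\begin{definition}
In \emptycut, a dynamic graph stream is followed by the indicator vector
$x\in\{0,1\}^n$ of a set $C$. The task is to decide whether $A$ vanishes on
$\delta(C)$.
\end{definition}

\begin{lemma}\label{lem:reduce}
\emptycut\ on $n$ nodes reduces, token by token, to connectivity on $n+2$
nodes and to bipartiteness on $2n+2$ nodes.
\end{lemma}
\begin{proof}
For connectivity, add nodes $s_0,s_1$ and join each $u$ to $s_{x_u}$. The
result is disconnected exactly when the cut is empty. For bipartiteness, also
add the edge $s_0s_1$, give each $u$ a new neighbor $u'$, and redirect each
update of $uw$, where $u<w$, to $uw'$. The added edges form a spanning tree.
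In its 2-coloring, $u$ and $w'$ have different colors exactly when $x_u=x_w$.
\end{proof}

\subsection{Sum Checks and Simulation}
We use two standard tools. The first is a form of the polynomial protocol of
\cite{AW,CCMT}.

\begin{lemma}[Sum Check]\label{lem:sum}
Let $\psi$ be a fixed integer polynomial of degree at most three. Let
$f_1,\dots,f_4$ be integer arrays indexed by $[b]\times[b]\times[g]$, with
sizes and entries polynomial in $n$, built by additive updates that
$\verifier$ sees. There is a valid $(b^2,g)$ protocol, with any desired
inverse polynomial error, to decide whether all the sums
\[
s(i,i')=\sum_{j=1}^g\psi\big(f_1(i,i',j),\dots,f_4(i,i',j)\big)
\]
are zero.
\end{lemma}
\begin{proof}
Work modulo a sufficiently large prime $p=n^{O(1)}$. Extend each
$f_a(\cdot,\cdot,j)$ to a polynomial of degree less than $b$ in each variable.
This extends $s$ to a polynomial of degree less than $3b$ in each variable.
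By linearity, $\verifier$ can maintain the $4g$ extensions at a secret random
point, and so compute $s$ there. The helper sends the values of $s$ on
$[3b]^2$. The verifier notes whether they vanish on $[b]^2$, evaluates their
interpolant at the secret point term by term, and outputs $\perp$ if the two
evaluations differ. A false polynomial passes with probability at most $6b/p$.
\end{proof}

In particular, $\helper$ can \emph{open} entries of a table $f_1$ of size at
most $b^2g$. It lists distinct positions and their claimed values. We let
$f_2$ hold these values, let $f_3$ be the indicator of the positions, and take
$\psi=f_3(f_1-f_2)^2$.

The second tool is the simulation in \cite[Theorem 4.1]{CMT}, which rests on
the memory checker of Blum {\em et al.} \cite{BEGKN}.

\begin{lemma}[Simulation]\label{lem:sim}
With $O(1)$ words of memory and $O(t)$ words of annotation, $\verifier$ can
execute $t=n^{O(1)}$ steps of a deterministic random-access program on data
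supplied by $\helper$. A correct execution is always accepted, and an
incorrect one is rejected except with inverse polynomial probability.
\end{lemma}

These tools give the known valid protocol \cite{CCMT,CGT}. The helper supplies
a spanning forest and opens its entries of $A$. The verifier labels the nodes
by their components in the forest, using Lemma~\ref{lem:sim}. For each bit $x$
of the labels, it checks that $\sum_{u,w}A_{uw}x_u(1-x_w)=0$. This counts
components with annotation $\tO(h)$ and space $\tO(n^2/h)$, for
$n\le h\le n^2$. Counting components also decides bipartiteness, since $G$ is
bipartite exactly when its bipartite double cover has twice as many components
as $G$ \cite{AGM}.

\section{Verifying Connectivity in Less Space}\label{sec:upper}
\subsection{Testing a Single Cut}
Fix $k\le n$ and let $b=64k$. After adding isolated nodes we may assume that
$n=bg$ for an integer $g$. We use $L=\lceil8\log n\rceil$ partitions of $[n]$,
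each into $b$ \emph{buckets} of size $g$, so there are $64Lk$ buckets in all.

\begin{lemma}\label{lem:buckets}
The partitions can be chosen so that every set of $y\le k$ nodes meets at
least $\frac34Ly$ buckets.
\end{lemma}
\begin{proof}
Choose them independently at random, and reveal the $Ly$ positions of a given
set one at a time. Each falls in a bucket already met with conditional
probability at most $yg/(n-y)\le1/32$. This happens at least $Ly/4$ times with
probability at most $2^{Ly}32^{-Ly/4}\le n^{-2y}$. There are at most $n^y$
sets of size $y$, and $\sum_{y\ge1}n^{-y}<1$.
\end{proof}

Fix such partitions. Since $\frac34>\frac12$, every nonempty set of at most
$k$ nodes meets some bucket in exactly one node. Hence:
\begin{equation}\label{eq:sparse}
\text{a vector with at most $k$ nonzero entries and sum zero on every bucket
is zero.}
\end{equation}

We allow the helper to declare a few crossing edges. Let $F$ be a symmetric
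integer matrix whose nonzero entries involve at most $k/4$ nodes. For
$x\in\{0,1\}^n$ define
\[
Y_{uw}=(x_u-x_w)(A-F)_{uw}.
\]
Then $Y=0$ exactly when $A$ and $F$ agree across the cut $x$. A \emph{block}
is the submatrix of $Y$ on $S\times S'$, for an ordered pair of buckets.

\begin{lemma}\label{lem:dichotomy}
If $Y\ne0$ and every block has sum zero, then at least a $3\cdot2^{-15}$
fraction of the blocks contain a nonzero entry.
\end{lemma}
\begin{proof}
For each bucket $S'$, the vector $Y\mathbf 1_{S'}$ has sum zero on every
bucket. By \eqref{eq:sparse}, it is zero or has more than $k$ nonzero entries.

As $Y$ is antisymmetric, its nonzero rows and its nonzero columns are indexed
by the same set $I$. If $|I|\le k$, then every $Y\mathbf 1_{S'}$ is zero, and
applying \eqref{eq:sparse} to each row gives $Y=0$. So $|I|>k$, and $I$ meets
at least $\frac34Lk$ buckets. At most $\frac14Lk$ buckets contain a node
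involved in $F$. This leaves at least $\frac12Lk$ buckets $S'$ that meet $I$
and contain no such node.

Fix one of them. For $w\in S'$ we have $Y_{uw}=(x_u-x_w)A_{uw}$, which is
nonnegative if $x_u=1$ and nonpositive if $x_u=0$. So there is no cancellation
in $Y\mathbf 1_{S'}$, and this vector is nonzero. It therefore has more than
$k$ nonzero entries, and these meet at least $\frac34Lk$ buckets $S$. Each
such block $S\times S'$ is nonzero. The fraction obtained is
$\frac1{128}\cdot\frac3{256}$.
\end{proof}

\begin{theorem}\label{thm:cut}
There is a two-sided $(k^2\log^2n,\ (n/k)\log^2n)$ protocol to decide whether
$Y=0$, where $F$ and $x$ arrive after the graph stream. Under any annotation
it answers wrongly with probability at most $1/10$, and when $Y=0$ the honest
helper always succeeds. In particular, taking $F=0$, these costs suffice for
\emptycut.
\end{theorem}
\begin{proof}
Write $A'=A-F$. The sum of the block $S\times S'$ is
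\begin{equation}\label{eq:block}
\sum_{u\in S}x_u\Big(\sum_{w\in S'}A'_{uw}\Big)
-\sum_{w\in S'}x_w\Big(\sum_{u\in S}A'_{uw}\Big).
\end{equation}
The quantities in parentheses are linear in $A'$ and do not depend on $x$.
Fix an ordered pair of partitions. Let $S$ be bucket $i$ of the first, let
$S'$ be bucket $i'$ of the second, and let $j$ run over positions within a
bucket. Then \eqref{eq:block} is a sum $s(i,i')$ as in Lemma~\ref{lem:sum},
with $\psi=f_1f_2-f_3f_4$. So $L^2$ runs of that lemma decide, within the
stated costs, whether all block sums vanish.

Before the stream, $\verifier$ also picks $2^{15}$ independent random blocks
and a random element $\rho$ of a prime field of large polynomial size. For
each chosen block it maintains the $2g$ parenthesized quantities in
\eqref{eq:block}, with $A'_{uw}$ replaced by $A'_{uw}\rho^{un+w}$. When $x$
arrives, these give the fingerprint $\sum_{u\in S,w\in S'}Y_{uw}\rho^{un+w}$.
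A nonzero block has a nonzero fingerprint except with inverse polynomial
probability.

Unless a sum check outputs $\perp$, the verifier answers $Y=0$ exactly when
all block sums and all fingerprints vanish. If $Y=0$, they do. If $Y\ne0$,
then either some block sum is nonzero, or by Lemma~\ref{lem:dichotomy} a
chosen block is nonzero with probability at least $1-e^{-3}>0.95$.
\end{proof}

The cancellation of internal edges in \eqref{eq:block} goes back to
\cite{AGM}. A bilinear identity of the same kind is used in \cite{CCMW} to
recover sparse cuts. Lemma~\ref{lem:dichotomy} is what lets us handle cuts of
every size.

\subsection{Connected Components and Bipartiteness}
The helper must also prove that each component is connected. It cannot afford
to open arbitrary entries of $A$, so we give it a smaller table that exposes a
random sample of the edges.

Before the stream, $\helper$ announces $O(\log n)$ independent hash functions
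$\eta_i$. Each is drawn from a pairwise independent family mapping ordered
pairs of nodes to $\{0,\dots,2^J-1\}$, where $J=\lceil\log4n\rceil$, and takes
$O(1)$ words. For each $i$, each $j\le J$ and each $0\le\beta<k$, a node $u$
has a \emph{cell} consisting of the nodes $w$ with
$\eta_i(u,w)\bmod2^j=\beta$. The table records three sums over each cell:
\[
\sum_w A_{uw},\qquad\sum_w wA_{uw},\qquad\sum_w w^2A_{uw}.
\]
It has $O(nk\log^2n)$ entries, all linear in $A$.

An edge $uw$ is \emph{exposed} if $w$ is the only neighbor of $u$ in some cell
of $u$. The sums for that cell are then $(c,cw,cw^2)$ with $c>0$. Conversely,
these values imply that $\sum_{w'}(w'-w)^2A_{uw'}=0$ over the cell, so they
prove that $uw$ is an edge, whatever the hash functions are. This is a
standard test for an isolated item \cite{Gan}.

The next lemma is a variant of the sampling theorem of Holm, King, Thorup,
Zamir and Zwick \cite{HKTZZ}. We include a proof because we need it under
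pairwise independence.

\begin{lemma}\label{lem:sample}
Let $k\ge\sqrt n$. With probability at least $0.99$, at most $n/k$ edges of
$G$ join different components of the exposed subgraph.
\end{lemma}
\begin{proof}
We grow clusters, starting from singletons, all of them \emph{live}. Whenever
a live cluster $K$ has at most $|K|/k$ edges to other live clusters, we
\emph{retire} it and set those edges aside. At most $n/k\le k$ edges are ever
set aside. In round $i$, once no more clusters can be retired, we merge live
clusters along the edges exposed by $\eta_i$. It suffices to show that no live
cluster remains after $O(\log n)$ rounds.

Consider a live cluster $K$ and its edges $e=(u,w)$ to other live clusters,
with $u\in K$. For each, use the $j$ with $2\deg u\le2^j<4\deg u$. The hash
value of $e$ modulo $2^j$ is below $k$ with probability
$p_e\ge\min(1,k/(4\deg u))$. Given that value, no other neighbor of $u$ shares
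it with probability at least $1/2$. Let $\mu=\sum_ep_e$. By pairwise
independence and the second moment inequality, some such edge is exposed with
probability at least $(\mu/2)^2/(\mu+\mu^2)$.

We claim that $\mu\ge1/12$. Let $o_u$ be the number of these edges at $u$, so
that $\deg u\le o_u+|K|+k$. If some $u$ with $o_u\ge1$ has
$\deg u\le3\max(o_u,k)$, then its edges alone contribute at least $1/12$.
Otherwise every such $u$ has $\deg u\le3|K|$. Then each
$p_e\ge\min(1,k/(12|K|))$, and there are more than $|K|/k$ edges, which proves
the claim.

So each live cluster is merged with probability at least $1/52$. The expected
number of live clusters shrinks by a factor $1-1/104$ per round, and Markov's
inequality finishes the proof.
\end{proof}

\begin{theorem}\label{thm:upper}
For $\sqrt{8n}\le k\le n$, there are two-sided
$(k^2\log^3n,\ (n/k)\log^3n)$ protocols for counting connected components and
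for bipartiteness.
\end{theorem}
\begin{proof}
After the stream, $\helper$ sends a spanning forest $M$ of the exposed
subgraph, giving the multiplicity and an exposing cell for each edge. It also
sends the list $F$ of all edges between different components of $M$, with
their multiplicities. By Lemma~\ref{lem:sample}, $|F|\le n/k\le k/8$ with
probability at least $0.99$.

Using Lemma~\ref{lem:sim}, $\verifier$ runs an $O(n\log n)$-time program on
these lists. The program checks that the cells are distinct, that the claimed
multiplicities are positive and at most the stream length, and that $F$
consists of at most $k/8$ distinct edges between different components of $M$.
It labels the nodes by their components in $M$, and counts the components of
$M\cup F$. The helper then opens the table entries for the cells of $M$, by
Lemma~\ref{lem:sum} with dimensions $O(k\log n)$ and $\lceil n/k\rceil$.
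Finally, for each of the $O(\log n)$ bits $x$ of the labels, $\verifier$
checks that $Y=0$ using Theorem~\ref{thm:cut}. It outputs the count if all
checks pass, and $\perp$ otherwise.

If the statements being checked are true, then every edge of $M$ is in $G$,
and $F$ is exactly the set of edges of $G$ between different labels. So $G$
and $M\cup F$ have the same components. If any statement is false, it is
caught with probability at least $9/10$. The cut tests dominate the costs.
For bipartiteness, run the protocol on $G$ and on its double cover.
\end{proof}

\section{Proving Matching Lower Bounds}\label{sec:lower}
We look for two streams that leave $\verifier$ in the same state, and whose
multigraphs differ by a vector $z$ that is nonnegative and nonzero across some
cut. Deleting the crossing edges of the first multigraph is then legal in both
streams, and empties the cut in only one of them.

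Collisions are plentiful, but their differences normally have both signs
across every cut. We therefore find many collisions of a special shape and add
them up. Each changes one designated edge, and has side effects across the cut
at only a few further edges per node. We first show how to cancel such side
effects.

Below, $H$, $I$ and $\TV$ denote entropy, mutual information and total
variation distance. We use the following fact twice. If a bit $\xi$ satisfies
$H(\xi\mid Y)\ge1-\epsilon$, and $\xi'$ is a conditionally independent copy
given $Y$, then
\begin{equation}\label{eq:flip}
\Pr[\xi\ne\xi']\ge\tfrac12-\epsilon .
\end{equation}
Indeed, $2p(1-p)=\frac12-2(p-\frac12)^2$, and by Pinsker's inequality a bit
with mean $p$ has entropy at most $1-2(p-\frac12)^2$.

\subsection{Balancing Local Constraints}
\begin{lemma}[Balancing]\label{lem:balance}
There is a constant $c_0>0$ such that the following holds. Let $\Gamma$ be a
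graph with at most $k$ nodes and at least $k^2/20$ edges. For each node $u$
and neighbor $w$, let $\alpha_{uw}\in\{0,\pm1\}^d$ be arbitrary, where
$d\le c_0k/\log^5k$. Put each node in $C$ independently with probability
$1/3$. With probability $1-o(1)$ as $k\to\infty$, the edges of $\Gamma$ have
integer weights $Z_e$, with $|Z_e|\le2k^3$, such that
\begin{enumerate}
\item[(a)] $\sum_wZ_{uw}\alpha_{uw}=0$ for every $u\in C$, and
\item[(b)] $Z_e\ge0$ for all edges in $\delta(C)$, and $Z_e>0$ for at least
one of them.
\end{enumerate}
\end{lemma}
\begin{proof}
We discard some edges and give every remaining edge inside $C$ the same
negative weight. Each $u\in C$ then solves its own equation using positive
weights on its crossing edges, which occur in no other equation.

Let $L=\lceil10\log k\rceil$, and define $\gamma$ by $(1-\gamma)^L=2/3$, so
that $\gamma\ge1/(3L)$. Let $\epsilon=\gamma^2/(64L)$. A
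\emph{$\gamma$-sample} of a set contains each element independently with
probability $\gamma$.

\para{Discarding edges.}
Let $N$ be the current set of neighbors of $u$, and let $W$ be a
$\gamma$-sample of $N$. Let $\xi\in\{0,1\}^N$ be uniform on $W$ and zero
elsewhere, and put $\phi=\sum_w\xi_w\alpha_{uw}$. The potential
$\Phi_u=H(\phi\mid W)$ lies between $0$ and $d\log(2k+1)$. Removing $w$ from
$N$ lowers it by exactly $\gamma I_{uw}$, where
\[
I_{uw}=I(\xi_w;\phi\mid W,\ w\in W).
\]
While some $I_{uw}$ exceeds $\epsilon$, discard the edge $uw$. Each step
lowers $\sum_u\Phi_u$ by more than $\gamma\epsilon$, so there are
$O(kd\log^5k)$ steps. For small $c_0$, at least $k^2/40$ edges survive. This
process does not depend on $C$.

\para{Relations at one node.}
Fix $u$, and let $N$ be its set of surviving neighbors. Call $r\in\Z^N$ a
\emph{relation} if $\sum_wr_w\alpha_{uw}=0$, and call it \emph{short} if its
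entries are in $\{0,\pm1\}$. Let $\cK$ be the real span of the short
relations.

Let $\xi'$ be a conditionally independent copy of $\xi$ given $(W,\phi)$. Then
$r=\xi-\xi'$ is a short relation supported on $W$, and by \eqref{eq:flip},
\begin{equation}\label{eq:relation}
\Pr[r_w\ne0\mid w\in W]\ge\tfrac12-\epsilon\qquad\text{for all }w\in N.
\end{equation}
Define $P=\mathrm{Id}-(2/\gamma)\E[rr^{\mathsf T}]$. For every real vector $y$
we have $y-Py\in\cK$. Also,
\[
\E\langle r,y\rangle^2
=2\,\E\,\mathrm{Var}(\langle\xi,y\rangle\mid W,\phi)
\le2\,\E\,\mathrm{Var}(\langle\xi,y\rangle\mid W)=\tfrac\gamma2\|y\|_2^2,
\]
so the eigenvalues of the symmetric matrix $P$ lie in $[0,1]$. Together with
\eqref{eq:relation}, this gives
\begin{equation}\label{eq:rows}
\sum_{w'}P_{ww'}^2\le P_{ww}\le2\epsilon\qquad\text{for all }w\in N.
\end{equation}

\para{A real solution.}
We adapt the golfing scheme of Gross \cite{Gro}. Generate $C$ as follows. Take
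independent $\gamma$-samples $W_1,\dots,W_L$ of the nodes, with union $C''$,
and independent uniform signs $\chi_w$. Outside $C''$, put $w$ in $C$ if
$\chi_w=-1$ and in $C'$ otherwise. Then $(C,C',C'')$ is a uniformly random
3-coloring. With all vectors restricted to $N$, define
\[
y_1=P\chi,\qquad y_{j+1}=P\big(y_j-\gamma^{-1}y_j|_{W_j}\big),
\]
where $y|_W$ agrees with $y$ on $W$ and is zero elsewhere. Telescoping gives
\begin{equation}\label{eq:golf}
\chi-\gamma^{-1}\sum_{j=1}^Ly_j|_{W_j}-y_{L+1}\in\cK .
\end{equation}
Each coordinate of $y_1$ is a sum of independent terms of mean zero, and so is
each coordinate of $y_{j+1}$ given $y_j$. By \eqref{eq:rows} and Hoeffding's
inequality,
\[
\Pr\big[|y_1(w)|>\tfrac\gamma4\big]\le2e^{-\gamma^2/(64\epsilon)},\qquad
\Pr\big[|y_{j+1}(w)|>\tfrac12\|y_j\|_\infty\big]\le2e^{-\gamma^2/(4\epsilon)}.
\]
Both bounds are at most $2e^{-L}$. Suppose none of these events occurs. Then
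the middle term of \eqref{eq:golf} is supported on $C''$ and has entries of
size at most $1/2$, and $\|y_{L+1}\|_\infty\le2^{-L}$.

Let $\chi'$ be $\chi$ with its signs reversed on $C''$. It too is uniform and
independent of the $W_j$, so the same argument applies to it. Average the two
resulting members of $\cK$. Up to an error $2^{-L}$ per coordinate, the
average is $-1$ on $C$, is $+1$ on $C'$, and lies in $[-\frac12,\frac12]$ on
$C''$.

Whether $\cK$ contains such a vector depends only on the coloring. By
symmetry, it is equally likely to contain one with the roles of $C'$ and $C''$
exchanged. Adding the two, we obtain $y\in\cK$ which, up to an error
$2^{1-L}$ per coordinate, equals $-2$ on $C$ and lies in $[\frac12,\frac32]$
outside $C$. By a union bound, with probability $1-o(1)$ such a $y$ exists for
every $u$.

\para{An integer solution.}
Write $k^3y$ in a basis of $\cK$ consisting of at most $k$ short relations,
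and round the coefficients to the nearest integers. The result is a relation
whose entries are within $k$ of $-2k^3$ on $C$, and within $k$ of the interval
$[\frac12k^3,\frac32k^3]$ outside $C$.

It remains to make the entries on $C$ exact. By \eqref{eq:relation}, each set
$(W_j\cap N)\cup\{w\}$ supports a short relation with $r_w=1$ with probability
at least $1/3$, independently over $j$. Since $k^2(2/3)^L=o(1)$, we may assume
that for every $u$ and every $w\in N$ there is such a relation supported on
$C''\cup\{w\}$. For each $w\in N\cap C$, add or subtract at most $k$ copies of
it to make the entry at $w$ equal to $-2k^3$. Entries outside $C$ change by at
most $k^2$ in total, so they stay in $(0,2k^3]$.

For each $u\in C$, use this relation as the weights of the surviving edges at
$u$. The two ends of an edge inside $C$ agree on its weight. Give all other
edges weight zero. Then (a) holds, and every surviving crossing edge has
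positive weight. Some node has at least $k/20$ surviving neighbors, so such an
edge exists with probability $1-o(1)$.
\end{proof}

\subsection{Hiding Edges Across a Cut}
A verifier need not be linear, so its collisions cannot simply be added. We
instead insert many independent random graphs and show that the distribution
of their \emph{sum} is nearly invariant under certain shifts. Such shifts can
be added. Conditioning on memory states between independent batches of updates
is familiar from reductions of streaming algorithms to linear sketches
\cite{HLY,JLY}. The entropy argument for invariance follows Kaimanovich and
Vershik \cite{KV}.

Let $E$ be the set of pairs in $[k]$, and put
\[
T=k^{16},\qquad d=\lfloor c_0k/\log^5k\rfloor,\qquad
\ell=\lfloor k/(2d+4)\rfloor.
\]
A \emph{random cut} is obtained by choosing a uniformly random set $R$ of
$\ell(d+2)-2$ nodes, and putting each node outside $R$ in $C$ independently
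with probability $1/3$.

\begin{lemma}[Hidden Edges]\label{lem:hide}
There is a constant $c_1>0$ such that the following holds for large $k$. Let
$B_1,\dots,B_T$ be independent random vectors in $\{0,1\}^E$ with
\[
s:=\frac1T\sum_t\big(|E|-H(B_t)\big)\le\frac{c_1k^2}{\log^5k},
\]
and let $X=\sum_tB_t$. With probability at least $0.98$ over a random cut $C$,
there is a $z\in\Z^E$, nonnegative and not identically zero on $\delta(C)$,
such that for every $\cS\subseteq\Z^E$ and either sign,
\[
\Pr[X\in\cS\pm z]\ge\tfrac14\Pr[X\in\cS]-e^{-c_1k^3}.
\]
\end{lemma}
\begin{proof}
Let $q=k^{13}$, and write $X_J=\sum_{t\in J}B_t$. For $z\in\Z^E$ define
\[
\tau(z)=\E_J\TV(X_J,\,X_J+z),
\]
where $J$ is a uniformly random $q$-subset of $[T]$. Then $\tau(-z)=\tau(z)$
and $\tau(z+z')\le\tau(z)+\tau(z')$.

\para{Typical differences have small $\tau$.}
Let $t$ be uniform in $[T]$. Let $b$ and $b'$ each have the distribution of
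$B_t$, with any joint distribution. We claim that
\begin{equation}\label{eq:tau}
\E\,\tau(b-b')\le2\theta,\qquad\text{where }
\theta=\sqrt{k^2\log(q+1)/q}=o(k^{-5}).
\end{equation}
For every $q$-set $J$, independence gives
$\sum_{t\in J}I(B_t;X_J)\le H(X_J)\le k^2\log(q+1)$. So if $J'$ is a uniformly
random $(q-1)$-subset of $[T]\setminus\{t\}$, then
$\E_{t,J'}I(B_t;X_{J'}+B_t)\le\theta^2$. By the inequalities of Pinsker and
Jensen,
\[
\E_{t,J',b}\TV(X_{J'}+b,\ X_{J'}+B_t)\le\theta,
\]
where $b$ is treated as a constant inside $\TV$. The same holds for $b'$, so
the expected value of $\TV(X_{J'}+b,X_{J'}+b')$ is at most $2\theta$. For each
$t$, a uniform $q$-set $J$ can be coupled with $J'$ so as to contain it.
Adding independent summands does not increase total variation distance, and
\eqref{eq:tau} follows.

\para{Differences with restricted support.}
Let $U$ be a uniformly random $d$-subset of $R$. For a pair $e=uw$ disjoint
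from $R$, let $E_e$ consist of $e$, the pairs between $\{u,w\}$ and $U$, and
the pairs inside $R$. Put
\[
\Delta(e)=\frac1T\sum_t\Big(1-H\big(B_t(e)\ \big|\ B_t\text{ outside }E_e\big)\Big).
\]
We bound the mean of $\Delta(e)$ over $R$, $U$ and a uniform $e$. The triple
$(R,U,e)$ can be generated as follows. Choose $\ell$ disjoint random sets of
size $d+2$, and a random pair $e$ inside one of them. Let $U$ be the rest of
that set, and let $R$ be the union of all the sets with the endpoints of $e$
removed.

Order $E$ so that the pairs inside these sets come last, and expand
$|E|-H(B_t)$ by the chain rule into nonnegative terms. All pairs inside the
sets belong to $E_e$, so every pair outside $E_e$ precedes $e$. Hence the term
of $e$, averaged over $t$, is at least $\Delta(e)$. For small $c_1$ we get
\[
\E\,\Delta(e)\le\frac{s}{\ell\binom{d+2}2}\le\frac{8s}{kd}\le10^{-3}.
\]

Let $\Gamma$ be the graph on $[k]\setminus R$ formed by the pairs with
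$\Delta(e)\le1/4$. By Markov's inequality, with probability at least $0.99$ it
contains at least half of all pairs outside $R$. Since $|R|\le k/2$, it then
has at least $k^2/20$ edges.

For an edge $e$ of $\Gamma$, choose $t$ uniformly and draw $b$ from $B_t$.
Draw $b'$ from $B_t$ conditioned on agreeing with $b$ outside $E_e$. By
\eqref{eq:flip}, $b(e)\ne b'(e)$ with probability at least $1/4$. By
\eqref{eq:tau}, $\tau(b-b')>16\theta$ with probability at most $1/8$. So there
is a vector $z_e\in\{0,\pm1\}^E$, supported on $E_e$, with
\[
z_e(e)=1\qquad\text{and}\qquad\tau(z_e)\le16\theta.
\]

\para{Adding the differences.}
Let $\alpha_{uw}\in\{0,\pm1\}^d$ be the restriction of $z_{uw}$ to the pairs
between $u$ and $U$. Given $R$ and $U$, these vectors do not depend on $C$.
Take the weights from Lemma~\ref{lem:balance}, and set $z=\sum_eZ_ez_e$.

Consider a pair $uw$ with $u\in C$ and $w\notin C$. If $w\in U$, then
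$z(uw)=0$ by (a). If $w\in R\setminus U$, then every $z_e$ vanishes on $uw$.
If $w\notin R$, then $z(uw)=Z_{uw}$, read as zero for pairs not in $\Gamma$.
By (b), $z$ is nonnegative and nonzero on $\delta(C)$. Moreover,
$\tau(z)\le k^2\cdot2k^3\cdot16\theta\le1/4$ for large $k$.

\para{Events of small probability.}
By averaging, $[T]$ can be partitioned into $k^3$ sets $J$ of size $q$, at
least half of which satisfy $\TV(X_J,X_J+z)\le1/2$. Let $\mu$ be the
distribution of one such $X_J$. The measure $\nu(y)=\min(\mu(y),\mu(y+z))$ has
mass at least $1/2$, and $\mu(y)\ge\frac12(\nu(y)+\nu(y-z))$. So $X_J$ can be
generated in such a way that, with probability at least $1/2$, it is a random
vector plus $z$ times an independent fair bit.

Doing this independently for each such $J$, we can write $X=Y+\beta z$. Here
$m$ fair bits have been used, and given $(Y,m)$ the number $\beta$ is binomial
with parameters $m$ and $1/2$. Except with probability $e^{-\Omega(k^3)}$, we
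have $m\ge k^3/8$ and $m/4\le\beta\le3m/4$. In that range, each of the values
$\beta\pm1$ is at least a quarter as likely as $\beta$. This gives the stated
inequality.
\end{proof}

\subsection{Fooling the Verifier}
\begin{theorem}\label{thm:lower}
Consider \emptycut, connectivity or bipartiteness on dynamic graph streams of
length $O(n^{18})$. Any valid protocol requires
$\hcost\cdot\vcost=\Omega(n^2/\log^6n)$. Moreover, any two-sided protocol
requires $\hcost\cdot\vcost^2=\Omega(n^2/\log^{14}n)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:reduce} it suffices to treat \emptycut. Let the costs be $h$
and $v$ bits. We may assume that $n$ is large and that $h\le n^2/\log^2n$.
For a large integer constant $c$, set
\[
\begin{array}{lll}
k=n,&K=ch\lceil\log n\rceil&\text{for a valid protocol,}\\[2pt]
k=\lceil\sqrt h\log n\rceil,&K=ck^2\lceil\log n\rceil&\text{for a two-sided protocol.}
\end{array}
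\]
Both bounds follow once we derive a contradiction from
\begin{equation}\label{eq:assume}
Kv\le\frac{c_1nk}{400\log^5n}.
\end{equation}

\para{The instances.}
Form $\lfloor n/k\rfloor$ disjoint groups of $k$ nodes. The \emph{body} of the
stream has $T=k^{16}$ phases, and each phase has one \emph{slot} for every pair
of nodes in a common group. A body $B$ specifies, for each slot, whether to
insert a copy of that edge. The \emph{ending} depends on a group $i$, a subset
$C$ of it, and a multiset $D$ of pairs of the group in $\delta(C)$. It deletes
$D$ and then lists $C$. Let $X$ be the vector of multiplicities in group $i$
after the body, and let $X|_C$ be its restriction to $\delta(C)$. The stream
is legal if $0\le D\le X|_C$, and the cut is empty exactly when $D=X|_C$.

An annotation $a$ of the body consists of an initial string and a string for
each slot, of total length at most $h$. It can be delivered with any body. Let
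$\Lambda=n^{O(h)}$ bound the number of such $a$, and also the number of
complete annotations of length at most $h$ for any one instance. Note that
$\log\Lambda=o(k^3)$.

\para{Resampling the body.}
Run $K$ independent copies of $\verifier$ on the same annotated stream.
Condition on their coins and on the coins of the honest helper. For a sequence
$\sigma$ of joint memory states, let $\Pi_{a,\sigma}$ be the set of bodies
that, with annotation $a$, produce these states at the ends of the $T$ phases.
This is a product set over the phases. Let
$\Pi^\circ_{a,\sigma}\subseteq\Pi_{a,\sigma}$ consist of the bodies whose
honest annotation is $a$. The helper cannot foresee the ending, so the sets
$\Pi^\circ_{a,\sigma}$ are well defined and partition the bodies.

Draw $B$ uniformly, and let $(a,\sigma)$ be the pair with
$B\in\Pi^\circ_{a,\sigma}$. Draw $B^*$ uniformly from $\Pi_{a,\sigma}$.
Independently, draw a uniform group $i$ and a random cut $C$ in it. Let $X$
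and $X^*$ be the multiplicities of $B$ and $B^*$ in that group. Each body lies
in at most $\Lambda$ sets $\Pi_{a,\sigma}$. Hence, for every setting of the
coins,
\begin{equation}\label{eq:dominate}
\Pr[B^*=B']\le\Lambda\Pr[B=B']\qquad\text{for every body }B'.
\end{equation}

With probability at least $0.95$, all of the following hold.
\begin{enumerate}
\item $|\Pi^\circ_{a,\sigma}|\ge|\Pi_{a,\sigma}|/(100\Lambda)$. This fails with
probability at most $0.01$, since the densities of the sets $\Pi_{a,\sigma}$
sum to at most $\Lambda$.
\item $\Pi_{a,\sigma}$ has density at least $2^{-2TKv}$. This fails with
probability at most $0.01$, since there are at most $\Lambda2^{TKv}$ pairs
$(a,\sigma)$.
\item Given $(a,\sigma)$, the phases of $B^*$ restricted to group $i$ satisfy
the hypothesis of Lemma~\ref{lem:hide}. They are independent. By item 2 and
subadditivity of entropy, the values of $s$ for the different groups sum to at
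most $2Kv$. So for $99\%$ of the groups $s\le400Kvk/n$, and \eqref{eq:assume}
applies.
\item The cut $C$ admits a vector $z$ as in Lemma~\ref{lem:hide}.
\end{enumerate}
Call this event $\mathcal G$. Both $\mathcal G$ and $z$ are determined by the
coins and $(a,\sigma,i,C)$. Let $\cS$ be any set determined by the same data,
with $\Pr[X\in\cS]\ge0.3$, where probabilities now include the coins. Then
$\Pr[\mathcal G,\ X\in\cS]\ge1/4$, and item 1 gives
$\Pr[\mathcal G,\ X^*\in\cS]\ge1/(400\Lambda)$. By Lemma~\ref{lem:hide}, for
either sign,
\begin{equation}\label{eq:key}
\Pr[\mathcal G,\ X^*\in\cS\pm z]\ge\frac1{1600\Lambda}-e^{-c_1k^3}
\ge\frac1{2000\Lambda}.
\end{equation}

\para{Valid protocols.}
Let $\cS$ be the set of values of $X$ on $\Pi^\circ_{a,\sigma}$, so that
$X\in\cS$ always. Suppose that $\mathcal G$ holds and $X^*\in\cS-z$. Some body
$B'\in\Pi^\circ_{a,\sigma}$ has multiplicities $X^*+z$. With the ending
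$D=X^*|_C$, it gives a legal stream whose cut is nonempty. The honest
annotation of this stream begins with $a$, and with probability one it makes
all $K$ copies answer ``nonempty''.

Under $a$, the bodies $B'$ and $B^*$ lead to the same memory states. So the
same annotation makes all copies answer ``nonempty'' on $B^*$ with this
ending, where the cut is empty. For a fixed instance, soundness says that such
an annotation exists with probability at most $\Lambda3^{-K}$. By
\eqref{eq:dominate}, the probability for $B^*$ is at most $\Lambda^23^{-K}$.
For large $c$, this contradicts \eqref{eq:key}.

\para{Two-sided protocols.}
Say that the copies \emph{accept} if at least $5K/12$ of them answer
``empty''. Let $\cS$ be the set of nonnegative vectors $y$ such that, starting
from the last state in $\sigma$, the ending $D=y|_C$ has an annotation that
makes the copies accept and keeps the total length within $h$.

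On an instance with an empty cut, with probability at least $1/3$ over the
helper's coins, each copy answers correctly with probability at least $1/2$.
By Hoeffding's inequality, $\Pr[X\in\cS]\ge\frac13(1-e^{-K/72})\ge0.3$.

Suppose that $\mathcal G$ holds and $X^*\in\cS+z$. Then $B^*$ with the ending
$D=(X^*-z)|_C$ is a legal stream whose cut is nonempty, and some annotation
makes the copies accept. For a fixed body and cut there are at most
$(T+1)^{k^2}$ legal choices of $D$. By soundness and Hoeffding's inequality, a
fixed annotation of a nonempty instance is accepted with probability at most
$e^{-K/72}$. By \eqref{eq:dominate}, the event just described has probability
at most $\Lambda^2(T+1)^{k^2}e^{-K/72}$. For large $c$, this again contradicts
\eqref{eq:key}.
\end{proof}

Combining Theorem~\ref{thm:lower} with the protocols above settles both
tradeoffs.

\begin{corollary}
Let $n\le h\le n^2$. With annotation $\tO(h)$, the space needed to verify
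connectivity or bipartiteness of a dynamic graph stream is
$\tilde\Theta(n^2/h)$ for valid protocols and $\tilde\Theta(n/\sqrt h)$ for
two-sided protocols. The least total cost of a valid protocol is
$\tilde\Theta(n)$.
\end{corollary}

A deterministic algorithm is a valid protocol that ignores its helper, so we
also obtain the following.

\begin{corollary}
Any deterministic one-pass algorithm that decides connectivity or
bipartiteness of dynamic graph streams requires $\Omega(n^2/\log^6n)$ bits.
\end{corollary}

\section{Conclusion and Future Directions}
We have determined how annotation trades against memory for connectivity and
bipartiteness, whenever the annotation is long enough to label the nodes.
Allowing the honest helper a small chance of failure reduces the required
space to its square root, and no further.

Shorter annotations are not fully understood. The total cost of a two-sided
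protocol for connectivity lies between $\tilde\Omega(n^{2/3})$ and $\tO(n)$.
Theorems~\ref{thm:cut} and~\ref{thm:lower} show that the two-sided total cost
of \emptycut\ is $\tilde\Theta(n^{2/3})$, so a better lower bound must use
instances in which the stream does not reveal the cut.

Our lower bounds also leave open the cases of insertion-only streams and of
streams whose graph is simple at all times. On the algorithmic side, it would
be good to construct the partitions of Lemma~\ref{lem:buckets} explicitly, and
to dispense with the hash functions that the helper announces before the
stream.

\end{document}
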